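\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\IR}{\mathsf{IterRedu}}
\newcommand{\CP}{\mathsf{CrosPick}}
\newcommand{\SD}{\mathsf{SeedPart}}
\newcommand{\trim}{\mathrm{trim}}

\title{Strategyproof Maxmin Share Allocation of Chores:\\ A Deterministic Doubly Logarithmic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible chores among $n$ strategic agents with additive costs.
The best known approximation of the maxmin share (MMS) by a deterministic strategyproof algorithm is $O(\log\frac mn)$, due to Aziz, Li and Wu (2019).
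We give a deterministic strategyproof algorithm in the cardinal model with ratio $O(\log\log m)$ for all $m\le 2^{n/1024}$.
For larger $m$, the earlier bound is asymptotically no better than the trivial ratio $n$.
In particular, for polynomially many chores the ratio drops from $O(\log n)$ to $O(\log\log n)$.
No algorithm in which the agents pick once, one after another, can achieve this.
\end{abstract}

\section{Introduction}

Dividing unpleasant tasks among agents is a basic problem in fair allocation.
When the tasks are indivisible, a standard benchmark is the maxmin share (MMS) of \citet{Budi11}: the cost of the worst bundle in an agent's own best partition of the tasks into $n$ bundles.
Costs are usually private, so an algorithm should also be strategyproof, meaning that a false report never lowers an agent's cost.

\citet{ALW19,ALW24} were the first to combine these two requirements for chores.
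They gave a deterministic strategyproof algorithm with ratio $O(\log\frac mn)$, and a randomized algorithm, strategyproof in expectation, with ratio $O(\sqrt{\log n})$.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.}
The randomized ratio has since been reduced to a constant by \citet{LTWZ26}.
To our knowledge, the deterministic ratio has not been improved.
This leaves the following question.
\emph{Can a deterministic strategyproof algorithm for chores approximate the maxmin share within a sublogarithmic factor?}

\subsection{Our results}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Number of chores & \citet{ALW19} & This paper\\ \hline
any $m\le 2^{n/1024}$ & $O(\log\frac mn)$ & $O(\log\log m)$\\ \hline
$m=n^{c}$, \ $c>1$ & $O(\log n)$ & $O(\log\log n)$\\
$m=2^{(\log n)^c}$, \ $c>1$ & $O((\log n)^c)$ & $O(\log\log n)$\\
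$m=2^{n/1024}$ & $O(n)$ & $O(\log n)$\\ \hline
\end{tabular}
\caption{MMS approximation ratios of deterministic strategyproof algorithms for chores in the cardinal model. The last three rows are special cases of the first, and $c$ is a constant.}
\label{table:results}
\end{table}

We answer the question positively.
Our main result (Theorem~\ref{th:main}) is a deterministic strategyproof algorithm $\IR$ with approximation ratio $O(\log\log m)$ whenever $m\le 2^{n/1024}$.
In this range it improves asymptotically on $O(\log\frac mn)$ as soon as $\frac mn$ grows faster than every power of $\log n$.
The improvement is exponential when $m\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$; see Table~\ref{table:results}.
Beyond this range we have $\log\frac mn=\Omega(n)$, and ratio $n$ is achieved by giving every chore to one fixed agent.

The algorithm works in $O(\log\log m)$ rounds, each of which uses a fresh group of agents to allocate almost all of the remaining items.
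A round has two ingredients.

First, we design a procedure $\CP$ that allocates a set of items which has been cut into cells.
An agent is offered one cell, but she may instead choose from many \emph{pairs} of cells.
This option bounds her cost whatever the cells are.
If the cells look random to most agents, then few agents use the option and almost all items are allocated.
The pairs have to include cells that are offered to other agents, and the main point is to resolve the resulting conflicts without letting any agent influence her own options.

Second, we obtain random-looking cells deterministically.
The agents are grouped into teams, and each team's reports determine a seed.
The cells that a team faces are determined by the seeds of other teams.
A team's costs may be badly correlated with another team's seed, but we choose the seeds so that this never happens in both directions.
This turns out to be enough.

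Our result has three limitations.
The algorithm compares costs of bundles, so it is cardinal, whereas the algorithm of \citet{ALW19} needs only rankings.
It uses exhaustive search, and we do not claim a polynomial running time.
Finally, the constants are large, and we have not optimized them.

\subsection{Related Work}

Without incentive constraints, MMS allocations of chores need not exist \citep{ARSW17}, but ratio $\frac{13}{11}$ is achievable \citep{HS23}, and ratio $\frac85$ is achievable from rankings alone \citep{FH23}.

Strategyproof MMS approximation was first studied for goods, by \citet{ABM16}.
For chores and two agents, \citet{LTW25} showed that the optimal deterministic ratio is $2-1/\lfloor m/2\rfloor$.
For any number of agents, \citet{LTWZ26} guarantee ratio $1.97$ in every outcome of a randomized algorithm, and they report a refinement to $\frac{15}{8}$.
Their algorithm is strategyproof only in expectation, so fixing its random choices does not yield a strategyproof algorithm.
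Results of the same type for goods are due to \citet{BFM26} and \citet{MTW26}.

We use several earlier ideas.
Our last step is a variant of the sequential picking algorithm of \citet{ALW19}, and letting an agent drop the costliest items of a random bundle comes from their randomized algorithm.
Using the reports of other agents in place of random bits, by way of hat-guessing puzzles, was developed for auctions by \citet{AFG11} and \citet{BNW15}.
Our seeds are vertices of a tournament of the kind constructed by \citet{Erd63} in answer to a question of Sch\"utte.
The counting argument in Lemma~\ref{lem:table} is of the kind used for extractors and list-decodable codes \citep[see][]{TZ04}.

\section{Model and Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m>n$ items.
Agent $i$ has a nonnegative additive cost function $c_i$.
Her \emph{ranking} lists the items from the costliest to the cheapest.
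All ties in this paper are broken by a fixed order.

\paragraph{MMS fairness.}
The maxmin share of agent $i$ is
\[
\MMS_i=\min_{(X_1,\dots,X_n)}\ \max_{j}\ c_i(X_j),
\]
where the minimum is over the partitions of $M$ into $n$ bundles.
We use only the two standard bounds
\begin{equation}\label{eq:mms}
\MMS_i\ge \frac{c_i(M)}{n}\qquad\text{and}\qquad \MMS_i\ge\max_{e\in M}c_i(\{e\}).
\end{equation}

\paragraph{Models.}
In the \emph{cardinal model}, a deterministic algorithm $\mathcal M$ maps the reported cost functions to a partition of $M$, in which agent $i$ receives the bundle $\mathcal M_i(c_1,\dots,c_n)$.
There are no payments.
The algorithm has \emph{approximation ratio} $\alpha$ if $c_i(\mathcal M_i(c_1,\dots,c_n))\le\alpha\MMS_i$ for all profiles and all $i$.
It is \emph{strategyproof (SP)} if
\[
c_i(\mathcal M_i(c_i,c_{-i}))\le c_i(\mathcal M_i(c'_i,c_{-i}))\qquad\text{for all } i,\ c_i,\ c_i',\ c_{-i}.
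\]
An algorithm is SP if each agent receives a cheapest bundle, according to her report, from a family of bundles that does not depend on her report.
We call such a family her \emph{menu}.

A \emph{partial algorithm} for a group $G\subseteq N$ and a set $R\subseteq M$ reads only the reports of $G$ and gives disjoint subsets of $R$ to the agents of $G$.
It may leave items unallocated.
Strategyproofness is defined in the same way, and $\MMS_i$ always refers to the whole instance.

We will need sequential picking \citep{ALW19} in the following form.

\begin{lemma}\label{lem:finish}
Let $|G|\ge\frac n2$ and $|R|\le\rho n$, where $\rho>0$.
There is an SP partial algorithm for $G$ and $R$ that allocates all of $R$ and gives each $i\in G$ a cost of at most $(4\ln(1+\rho)+1)\MMS_i$.
\end{lemma}
\begin{proof}
Let $\beta=2\ln(1+\rho)$.
The agents act in a fixed order.
An agent who faces $r$ remaining items takes her cheapest $\min\{r,\lceil\beta(r+n)/n\rceil\}$ of them.
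Her menu does not depend on her report, so this is SP.

A step after which items remain multiplies $r+n$ by at most $1-\frac\beta n\le e^{-\beta/n}$.
If items remained at the end, we would have $n<(1+\rho)n\,e^{-\beta/2}=n$, which is false.

An agent $i$ who faces $r>0$ items takes at most $\frac{\beta r}{n}+\beta+1$ of them.
Their average cost is at most that of all $r$ items, which is at most $\min\{\frac nr,1\}\MMS_i$ by \eqref{eq:mms}.
So her cost is at most $(2\beta+1)\MMS_i$.
\end{proof}

\section{Cardinal Model: Deterministic Algorithms}\label{sec:main}

We begin with an obstacle that any improvement has to avoid.
Call an algorithm \emph{serial} if it calls each agent once and gives her a cheapest bundle from a menu of subsets of the unallocated items.
The next agent and her menu may depend arbitrarily on the reports of the agents called so far.
The following lemma extends the lower bound that \citet{ALW19} proved for picking with fixed quotas.

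\begin{lemma}[Limits of serial algorithms]\label{lem:serial}
Every serial algorithm has approximation ratio at least $\frac12\min\{n,\log(1+\frac mn)\}$.
\end{lemma}
\begin{proof}
Suppose that the ratio is $\alpha\le\frac n2$.
When an agent is called and $r$ items remain, let her cost be $1$ for each of them and $0$ for every other item.
Her maxmin share is $\lceil r/n\rceil$, so she receives at most $\alpha(r+n)/n$ items.
Thus each step multiplies $r+n$ by at least $1-\frac\alpha n\ge4^{-\alpha/n}$.
No item remains after $n$ steps, and hence $n\ge(m+n)4^{-\alpha}$.
\end{proof}

Our main theorem shows that general SP algorithms do much better.

\begin{theorem}\label{th:main}
For all $n$ and $m$ with $m\le2^{n/1024}$, there is a deterministic SP cardinal algorithm with approximation ratio $O(\log\log m)$.
\end{theorem}

The following lemma describes one round of the algorithm.
It is proved in Sections~\ref{sec:block} and~\ref{sec:seeds}.

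\begin{lemma}\label{lem:round}
Let $u\ge64$ and $w\ge1$ be integers, and put $t=32u$ and $g=tw$.
Let $G$ be a group of $g$ agents, and let $R\subseteq M$ satisfy $|R|\ge2^{8t}g\ln m$.
There is a deterministic SP partial algorithm $\SD$ for $G$ and $R$ such that, for every profile,
\begin{enumerate}
\item each $i\in G$ has cost at most $64\,c_i(R)/g$;
\item at most $2^{-u/4}|R|$ items of $R$ are left unallocated.
\end{enumerate}
\end{lemma}

Let $\lambda_j=(1-2^{-12})^{j-1}\log m$ for $j\ge1$.
Let $J$ be the number of indices $j$ with $\lambda_j\ge2^{15}$, so that $0\le J\le2^{12}\ln\log m$.
For $j\le J$ define
\[
u_j=\Big\lfloor\frac{\lambda_j}{512}\Big\rfloor,\qquad t_j=32u_j,\qquad w_j=\Big\lceil\frac{n}{4Jt_j}\Big\rceil,\qquad g_j=t_jw_j.
\]
Then $u_j\ge\max\{64,\lambda_j/1024\}$ and $t_j\le\lambda_j/16$.
The assumption on $m$ gives
\[
\sum_{j\le J}g_j\le\frac n4+\sum_{j\le J}t_j\le\frac n4+256\log m\le\frac n2.
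\]
So we can fix, before reading any report, disjoint groups $G_1,\dots,G_J$ with $|G_j|=g_j$.
The other agents form a group $G_{J+1}$ of size at least $\frac n2$.

\paragraph{$\IR$.}
Start with $R_1=M$.
\begin{itemize}
\item For $j=1,\dots,J$: if $|R_j|\ge2^{\lambda_j/2}n\ln m$, run $\SD$ for $G_j$ and $R_j$ with parameters $u_j$ and $w_j$.
Otherwise give nothing to $G_j$.
Let $R_{j+1}$ be the set of items still unallocated.
\item Allocate $R_{J+1}$ to $G_{J+1}$ by Lemma~\ref{lem:finish}, with $\rho=2^{2^{15}}\ln m$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every call of $\SD$ meets the hypotheses of Lemma~\ref{lem:round}, because $8t_j\le\lambda_j/2$ and $g_j\le n$.
We claim that, for every reported profile,
\[
|R_j|\le2^{\lambda_j}n\ln m\qquad\text{for } j=1,\dots,J+1.
\]
This holds for $j=1$, as $2^{\lambda_1}=m$.
If round $j$ is skipped, the claim for $j+1$ follows from $\lambda_j/2\le\lambda_{j+1}$.
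Otherwise it follows from Lemma~\ref{lem:round} and $\lambda_j-u_j/4\le\lambda_j-\lambda_j/4096=\lambda_{j+1}$.
Since $\lambda_{J+1}<2^{15}$, Lemma~\ref{lem:finish} applies to $R_{J+1}$, and all items are allocated.

An agent of $G_j$ receives items only in step $j$, and $R_j$ depends only on the reports of earlier groups.
Each step is SP, so $\IR$ is SP.

By Lemma~\ref{lem:round} and \eqref{eq:mms}, an agent $i\in G_j$ with $j\le J$ has cost at most
\[
\frac{64\,c_i(M)}{g_j}\le256J\cdot\frac{c_i(M)}{n}\le256J\cdot\MMS_i.
\]
An agent $i\in G_{J+1}$ has cost at most $(4\ln(1+\rho)+1)\MMS_i$.
Both factors are $O(\log\log m)$.
\end{proof}

\section{Cardinal Model: Allocating One Block}\label{sec:block}

In this section and the next, $u$, $w$, $t=32u$ and $g=tw$ are as in Lemma~\ref{lem:round}.
For a positive integer $d$, to be chosen later, put
\[
\eta=2^{-t},\qquad \nu=\lfloor\eta w\rfloor,\qquad L=8uw,\qquad b=d/\eta,\qquad B=Lb.
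\]
A \emph{team} is an ordered set of $w$ agents, and a \emph{block} is a set $S$ of $B$ items.
A \emph{cell partition} of $S$ is an ordered partition of $S$ into $L$ \emph{cells} of $b$ items each.
For a cell $X$, let $\trim_i(X)$ be $X$ without its $2d$ costliest items in the ranking of agent $i$.

\begin{definition}\label{def:bad}
Let $T_{ij}$ be the set of the $j$ costliest items of $S$ in the ranking of agent $i$.
A cell $X$ is \emph{balanced} for $i$ if
\[
\frac{2j}{3L}\le|X\cap T_{ij}|\le\frac{4j}{3L}\qquad\text{for all integers $j$ with } dL\le j\le B.
\]
A cell partition is \emph{bad} for a team if there are distinct members $i_0,\dots,i_\nu$ and distinct cells $X_0,\dots,X_\nu$ such that $X_r$ is not balanced for $i_r$, for each $r$.
Otherwise it is \emph{good} for the team.
\end{definition}

Whether a cell partition is bad for a team depends only on the members' rankings of $S$.

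\begin{lemma}\label{lem:balanced}
If the cells $X$, $Y$ and $Y'$ are balanced for $i$ and $Y\ne Y'$, then $c_i(\trim_i(X))\le c_i(Y\cup Y')$.
\end{lemma}
\begin{proof}
For $j<dL$ we have $|X\cap T_{ij}|\le|X\cap T_{i,dL}|\le\frac43d$, so $\trim_i(X)\cap T_{ij}$ is empty.
For $j\ge dL$ we have
\[
|\trim_i(X)\cap T_{ij}|\le\frac{4j}{3L}\le|(Y\cup Y')\cap T_{ij}|.
\]
The lemma follows because, on $S$, the cost vector of $i$ is a nonnegative combination of the indicator vectors of $T_{i1},\dots,T_{iB}$.
\end{proof}

\paragraph{$\CP$.}
The input is a cell partition of $S$ and $16u$ disjoint teams in a fixed order.
The first $8u$ teams form one \emph{side}, which \emph{owns} the first $4uw$ cells.
The other $8u$ teams form the other side, which owns the other $4uw$ cells.
The cells of each side are grouped into $2uw$ fixed disjoint \emph{pairs}.
As a bundle, a pair is the union of its two cells.

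\begin{itemize}
\item \textbf{Phase 1} is run by each side separately, and allocates nothing.
The side keeps a queue, which initially holds the cells it owns.
Its teams take one turn each, in order.
Before each turn, the side stops if its queue has at most $6\nu$ cells or if it has reserved at least $uw$ pairs.
Otherwise, let $q$ be the length of the queue and let $h=\min\{q,w\}$.
The first $h$ cells of the queue are \emph{offered} to the first $h$ members of the team, one cell each.
These members act in order.
A member $i$ with offer $X$ considers her cheapest pair $Y$ among the unreserved pairs owned by the \emph{other} side.
\begin{itemize}
\item If $c_i(\trim_i(X))\le c_i(Y)$, she \emph{accepts}.
Her \emph{choice} is $\trim_i(X)$, and $X$ leaves the queue.
\item Otherwise she \emph{refuses}.
Her choice is $Y$, and her side \emph{reserves} $Y$.
The cell $X$ stays in the queue, and both cells of $Y$ are appended to it.
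\end{itemize}

\item \textbf{Phase 2} goes through the agents of each side in the order in which they acted.
An agent with offer $X$ is \emph{excused} if $X$ lies in a pair reserved by the other side, or if $X$ was used by an earlier agent of her own side.
This rule applies whether she accepted or refused.
If she is not excused, she receives her choice, and she \emph{uses} the one or two cells that it meets.
Excused agents and agents without an offer receive nothing.
\end{itemize}

An agent who reserves a pair may later be excused.
This is why the cells of that pair join the queue of her own side: the side that reserves a cell becomes responsible for it.

\begin{lemma}\label{lem:cp-sp}
For every fixed cell partition, $\CP$ is an SP partial algorithm, and each agent $i$ has cost at most $64\,c_i(S)/g$.
\end{lemma}
\begin{proof}
\emph{Cost.}
When agent $i$ acts, her side has reserved fewer than $uw+w$ pairs.
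So at least $(u-1)w\ge uw/2=g/64$ disjoint pairs are available to her.
In particular, the procedure is well defined.
Her choice costs no more than the cheapest of these pairs, and hence at most $64\,c_i(S)/g$.

\emph{Disjointness.}
We show that no cell $X$ is used twice.
Suppose first that $X$ is used by $i$ and later by $i'$ on the same side.
If $i'$ accepted $X$, she would have been excused.
So $i'$ reserved the pair containing $X$.
Until then $X$ was an unreserved cell of the other side, so it had neither entered the queue of her side nor been chosen by anyone on her side.
Thus $i$ did not use $X$, a contradiction.

Suppose next that both sides use $X$.
The side that does not own $X$ can use it only after reserving its pair.
An agent on the side that owns $X$ can use it only if it is her offer, and the reservation excuses such an agent.
This is again a contradiction.

\emph{Strategyproofness.}
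Fix an agent $i$.
The reports of earlier agents of her side determine whether she has an offer, the offer $X$ itself, and the pairs available to her.
The pairs reserved by the other side depend only on the reports of that side, because the sides do not interact in Phase~1.
These pairs, together with the offers and choices of the earlier agents of her side, determine by induction which of those agents are excused and which cells they use.
Hence whether $i$ is excused does not depend on her report.

If $i$ has no offer or is excused, her menu is $\{\emptyset\}$.
Otherwise it consists of the available pairs and the subsets of $X$ of size $b-2d$.
In each case the menu does not depend on her report, and she receives a cheapest member of it.
\end{proof}

It remains to bound the number of unallocated items.

\begin{lemma}\label{lem:cp-cover}
If the cell partition is bad for fewer than $u$ of the $16u$ teams, then $\CP$ leaves at most $3\eta B$ items unallocated.
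\end{lemma}
\begin{proof}
Call a team good or bad according to whether the partition is good or bad for it.
By Lemma~\ref{lem:balanced}, if an agent refuses, then either her offer or a cell of the pair she reserves is not balanced for her.
Within a team, the offers are distinct and the reserved pairs are disjoint.
So in a good team each of the two cases occurs for at most $\nu$ members, and at most $2\nu$ members refuse.

Fix a side.
It reserves at most $(u-1)w+16u\nu<uw$ pairs, as $16u\eta<1$.
Thus it never stops because of its reservations.
We claim that its final queue has at most $6\nu$ cells.

A turn with $h$ offers and $f\le h$ refusals changes the length of the queue from $q$ to $q-h+3f$.
Therefore:
\begin{itemize}
\item a bad team lengthens the queue by at most $2w$;
\item a good team that faces $q>w$ shortens it by at least $w-6\nu\ge\frac67w$;
\item a good team that faces $q\le w$ leaves at most $6\nu$ cells, and no further turn is taken.
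\end{itemize}
If the claim were false, all $8u$ teams would take their turns, and the third case would never occur.
More than $7u$ of these teams are good, so the final length would be at most
\[
4uw+2(u-1)w-7u\cdot\tfrac67w<0.
\]
This proves the claim.

Now let $X$ be a cell that is in neither final queue.
If the pair of $X$ is reserved, consider the side that reserved it.
Otherwise consider the side that owns $X$.
In both cases $X$ was at some time in the queue of this side, and the opposite side did not reserve it.
Since $X$ left the queue, some agent of this side accepted it.
Either she uses $X$, or she is excused because an earlier agent used $X$.

So all but at most $12\nu$ cells are used, and a used cell contains at most $2d$ unallocated items.
Since $12w\le L$, the number of unallocated items is at most
\[
12\nu b+2dL\le12\eta wb+2\eta B\le3\eta B.\qedhere
\]
\end{proof}

\section{Cardinal Model: Choosing the Partitions}\label{sec:seeds}

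We now need cell partitions that are good for most teams, although no team may influence a partition that it faces.
Throughout this section we assume that
\begin{equation}\label{eq:d}
d\ge2^{5t}\ln m\qquad\text{and}\qquad B\le m.
\end{equation}
We identify each block with $[B]=\{1,\dots,B\}$ through the fixed order of the items.

\subsection{A Table of Partitions}

We use the following Chernoff bound \citep[Corollary~2.3 and Theorem~2.10]{JLR00}.
If $H$ is hypergeometric with mean $\mu$ and $0<\varepsilon\le1$, then $\Pr[|H-\mu|\ge\varepsilon\mu]\le2e^{-\varepsilon^2\mu/3}$.

\begin{lemma}\label{lem:random}
Fix the rankings of a team.
A uniformly random cell partition of $[B]$ is bad for the team with probability at most $e^{-\eta dw/200}$.
\end{lemma}
\begin{proof}
Fix distinct members $i_0,\dots,i_\nu$ and $\nu+1$ distinct positions in the partition.
There are at most $(wL)^{\nu+1}$ ways to do so.
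Reveal the cells $X_0,\dots,X_\nu$ in these positions one at a time.

Condition on $X_0,\dots,X_{r-1}$, where $r\le\nu$.
We have $r\le L/10$, and these cells contain $rb\le wd\le dL/10$ items.
The cell $X_r$ is a uniformly random $b$-subset of the other $(L-r)b$ items.
For $j\ge dL$, between $\frac9{10}j$ and $j$ of those items belong to $T_{i_rj}$.
So $|X_r\cap T_{i_rj}|$ is hypergeometric, and its mean $\mu$ satisfies
\[
\frac{9j}{10L}\le\mu\le\frac{10j}{9L}.
\]
Any value outside $[\frac{2j}{3L},\frac{4j}{3L}]$ differs from $\mu$ by at least $\mu/5$.
As $\mu\ge\frac9{10}d$, this happens with probability at most $2e^{-\mu/75}\le2e^{-d/100}$.
By a union bound over $j$, the conditional probability that $X_r$ is not balanced for $i_r$ is at most $2Be^{-d/100}$.

Hence the partition is bad with probability at most $(2wLB\,e^{-d/100})^{\nu+1}$.
By \eqref{eq:d} we have $2wLB\le m^4\le e^{d/200}$.
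The lemma follows because $\nu+1>\eta w$.
\end{proof}

Define
\[
k=\lceil400L\eta^{-2}\ln m\rceil,\qquad K=t2^tk,\qquad Q=4^K.
\]
The elements of $[Q]$ will serve as seeds.

\begin{lemma}\label{lem:table}
There is a table that assigns a cell partition $P(z)$ of $[B]$ to each vector $z\in[Q]^{t/2}$, with the following property.
Whatever the rankings of a team are, $P(z)$ is bad for the team for fewer than $k$ vectors $z$.
\end{lemma}
\begin{proof}
Let $Z=Q^{t/2}=2^{tK}$ be the number of vectors.
Using $L=tw/4$, $t\ge2048$ and \eqref{eq:d}, we get
\[
\ln Z\le t^22^tk\le101\,t^32^{3t}w\ln m\le\frac{2^{4t}w\ln m}{400}\le\frac{\eta dw}{400}.
\]
Choose the partitions $P(z)$ independently and uniformly at random.
A team has $(B!)^w<e^{wB\ln m}$ possible tuples of rankings.
By Lemma~\ref{lem:random}, the probability that some tuple has $k$ bad vectors is less than
\[
e^{wB\ln m}\cdot Z^k\cdot e^{-k\eta dw/200}\le\exp\Big(wB\ln m-\frac{k\eta dw}{400}\Big)\le1.
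\]
The last step holds because $k\eta d/400\ge L(d/\eta)\ln m=B\ln m$.
So a suitable table exists.
\end{proof}

We also need a tournament on the seeds.
In a tournament, exactly one of any two distinct vertices \emph{beats} the other, and no vertex beats itself.

\begin{lemma}[\citealp{Erd63}]\label{lem:tournament}
There is a tournament on $[Q]$ in which, for every set $\Lambda$ of at most $K$ vertices, some vertex beats all of $\Lambda$.
\end{lemma}
\begin{proof}
It suffices to consider sets of size exactly $K$.
A uniformly random tournament fails with probability at most $Q^K(1-2^{-K})^{Q-K}\le\exp(2K^2-2^{K-1})$, which is less than $1$ since $K\ge9$.
\end{proof}

We fix the lexicographically first such table and tournament.
They depend only on $u$, $w$, $d$ and $m$, so the algorithm below makes no random choices.

\subsection{The Algorithm for One Round}

Let $G$ and $R$ be as in Lemma~\ref{lem:round}.
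Put
\[
D=\binom{t}{t/2}\le2^t\qquad\text{and}\qquad d=\Big\lfloor\frac{|R|}{DL2^t}\Big\rfloor.
\]
Since $|R|\ge2^{8t}g\ln m$ and $L\le g$, we have $d\ge\lfloor2^{6t}\ln m\rfloor$.
Also $DB\le|R|\le m$.
Thus \eqref{eq:d} holds.

\paragraph{$\SD$.}
Split $G$ into teams $1,\dots,t$ in a fixed way.
Following the fixed order of the items, cut $D$ disjoint blocks out of $R$, one block $S_W$ for each set $W\subseteq[t]$ of $t/2=16u$ teams.
\begin{itemize}
\item For each team $a$, consider all vectors $z\in[Q]^{t/2}$ such that, for some $W\ni a$, the partition $P(z)$ of $S_W$ is bad for $a$.
Let $\Lambda_a\subseteq[Q]$ be the set of all entries of these vectors.
\item Let the \emph{seed} $s_a$ of team $a$ be the smallest vertex that beats all of $\Lambda_a$.
\item For each $W$, let $z_W=(s_a)_{a\notin W}$, with the teams in increasing order.
Run $\CP$ on the block $S_W$, with the cell partition $P(z_W)$ and the teams in $W$.
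Each agent receives the union of her bundles from these runs.
\end{itemize}

By Lemma~\ref{lem:table} we have $|\Lambda_a|\le Dk\cdot\frac t2\le K$.
So the seeds exist by Lemma~\ref{lem:tournament}.
The next two lemmas prove Lemma~\ref{lem:round}, and thereby complete the proof of Theorem~\ref{th:main}.

\begin{lemma}
$\SD$ is an SP partial algorithm, and each $i\in G$ has cost at most $64\,c_i(R)/g$.
\end{lemma}
\begin{proof}
Let $i$ belong to team $a$.
She receives items from $S_W$ only if $a\in W$.
In that case $z_W$ consists of seeds of other teams, and each seed depends only on the reports of its own team.
So her report does not affect $P(z_W)$.
By Lemma~\ref{lem:cp-sp}, a truthful report minimizes her cost in this run, and that cost is at most $64\,c_i(S_W)/g$.
The blocks are disjoint and do not depend on the reports of $G$.
As costs are additive, both claims follow by summing over $W$.
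\end{proof}

\begin{lemma}
For every profile, $\SD$ leaves at most $2^{-u/4}|R|$ items unallocated.
\end{lemma}
\begin{proof}
For each team $a$, let
\[
U_a=\{a'\in[t]:s_{a'}\notin\Lambda_a\}.
\]
We have $a\in U_a$, because $s_a$ does not beat itself.
For distinct teams $a$ and $a'$, we have $a'\in U_a$ or $a\in U_{a'}$.
Otherwise $s_a$ would beat $s_{a'}$ and $s_{a'}$ would beat $s_a$.

Call a team $a$ \emph{exceptional} if $|U_a|\le u/2$.
If there are $x\ge1$ exceptional teams, then summing $|U_a|$ over them gives
\[
x+\binom x2\le\frac{xu}2,
\]
and so $x\le u-1$.

Say that $W$ \emph{fails} if the partition $P(z_W)$ of $S_W$ is bad for at least $u$ teams in $W$.
Then it is bad for some team $a\in W$ that is not exceptional.
By the definition of $\Lambda_a$, every entry of $z_W$ lies in $\Lambda_a$.
These entries are the seeds of all the teams outside $W$, so $U_a\subseteq W$.

A fixed set of $y$ teams is contained in at most a $2^{-y}$ fraction of the sets $W$.
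Since $|U_a|>u/2$ for every team that is not exceptional, at most a $t2^{-u/2}$ fraction of the sets $W$ fail.
Their blocks contain at most $t2^{-u/2}|R|$ items.

By Lemma~\ref{lem:cp-cover}, the other blocks together contain at most $3\eta|R|$ unallocated items.
Fewer than $DL2^t\le2^{2t}g\le\eta|R|$ items of $R$ lie in no block.
So the unallocated fraction of $R$ is at most
\[
32u\,2^{-u/2}+4\eta\le64u\,2^{-u/2}\le2^{-u/4},
\]
where the last inequality holds because $u\ge64$.
\end{proof}

\section{Conclusion}

We have shown that a deterministic SP algorithm can approximate the maxmin share for chores within $O(\log\log m)$ whenever $m\le2^{n/1024}$.
By Lemma~\ref{lem:serial}, the earlier logarithmic ratio is asymptotically optimal for serial algorithms in this range, so these are strictly weaker than general SP algorithms.

We do not know whether a constant ratio is possible, and we know of no superconstant lower bound for general deterministic SP algorithms.
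It is also open whether ratio $o(n)$ can be achieved when $m$ is arbitrarily large compared with $n$.
Finally, it would be interesting to obtain a sublogarithmic ratio from rankings alone, or in polynomial time.

\end{document}
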